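\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newcommand{\sect}[2]{\setcounter{section}{#1}\setcounter{equation}{0}
\bigskip\bigskip\noindent{\large\bf #1. #2}\par}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Averages in random non-commutative tori,\\
and strong convergence to z-circular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_1,\ldots,U_{ks}$ generate a non-commutative torus,
$U_iU_j=\rho_{ij}U_jU_i$, whose factors $\rho_{ij}$ are independent with
mean $z$, $|z|<1$. Mingo and Nica proved that the averages
\[
X_r=k^{-1/2}(U_r+U_{r+s}+\cdots+U_{r+(k-1)s}),\qquad 1\le r\le s,
\]
converge in expected moments to a $z$-circular system. We prove that if
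$\sup|\E\rho_{ij}^4|<1$, then the convergence is almost surely
{\em strong}: the operator norm of every $*$-polynomial converges too. The
upper bound has a polynomial rate and allows growing matrix coefficients.
A condition on $\rho_{ij}^4$ is needed, since strong convergence fails for
large $s$ whenever $\rho_{ij}^4=1$.

The same proof gives strong convergence in Speicher's central limit theorem
with random signs, for all $-1<q<1$ and with no additional hypothesis. We
also obtain strongly convergent matrix models for all $z$-circular systems,
and a polylogarithmic bound for the commutation index of a random graph.
\end{abstract}

\sect{1}{Introduction and statement of the results}

\medskip
The introduction has six parts:

\medskip
1.1 $z$-circular systems.

1.2 Two asymptotic models.

1.3 Strong convergence.

1.4 The role of the fourth moment.

1.5 A Khintchine inequality.

1.6 Strong approximation with random matrices.

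\head{1.1 z-circular systems} were introduced by Mingo and Nica \cite{MN}.
Fix $s\ge1$ and a complex number $z$ with $|z|<1$. Let $\varphi$ be the
unital linear functional on $*$-polynomials in $c=(c_1,\ldots,c_s)$ which
vanishes on monomials of odd degree and satisfies
\begin{equation}\label{mom}
\varphi(c_{r_1}^{\ee(1)}\cdots c_{r_{2p}}^{\ee(2p)})
=\frac1{p!}\sum_{\pi}\sum_{\sigma}
z^{cr_+(\pi,\ee,\sigma)}\,\overline z^{\,cr_-(\pi,\ee,\sigma)} .
\end{equation}
Here $\pi$ runs over the pairings which match every $c_r$ with a $c_r^*$,
and $\sigma$ runs over the orderings of the $p$ pairs. The pairs are drawn
as chords of a circle, directed away from their starred ends. A crossing
counts towards $cr_+$ or $cr_-$ according to the orientation of the frame
formed by its two chords, taken in the order $\sigma$.

For $z=q$ real, the weight of $\pi$ is $q^{cr(\pi)}$, where
$cr=cr_++cr_-$. One can then take $c_r=l_{2r-1}+l_{2r}^*$, where the $l_i$
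are the $q$-creation operators of Bo\.zejko and Speicher
(\cite{MN}, Proposition 1.2.3). We recall from \cite{BS} that
\begin{equation}\label{fock}
l_i^*l_j=\delta_{ij}+q\,l_jl_i^*,\qquad
\Bigl\|\sum_i l_il_i^*\Bigr\|\le(1-|q|)^{-1}.
\end{equation}
Boundedness for non-real $z$ was left undecided in \cite{MN}, Remark 1.5.4.
We need it in order to speak of limit norms, and it has an elementary proof.

\head{1.1.1 Proposition.} The functional $\varphi$ is positive and tracial.
In its GNS representation $\|c_r\|\le2(1-|z|)^{-1/2}$, and $\varphi$ is
faithful on $C^*(c_1,\ldots,c_s)$.

\head{1.2 Two asymptotic models.} Let $\mathbb G$ be $\Z$ or $\Z/2$. Let $J$
be a finite ordered set, whose elements we call {\em letters}. Let
$\rho_{ij}$ ($i<j$ in $J$) be numbers of modulus one, required to be signs
if $\mathbb G=\Z/2$. Consider the universal $C^*$-algebra generated by
unitaries $(U_j)_{j\in J}$ with
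\[
U_iU_j=\rho_{ij}U_jU_i\quad(i<j),\qquad
\mbox{and $U_j^2=1$ if $\mathbb G=\Z/2$.}
\]
The ordered monomials $U^x=\prod_jU_j^{x_j}$, $x\in\mathbb G^J$, span a dense
subalgebra. (Elements of $\Z/2$ are represented by $0$ and $1$.) The trace
$\tau(U^x)=\delta_{x,0}$ is faithful, as on every twisted group
$C^*$-algebra of a discrete abelian group. So for $\mathbb G=\Z$, every Haar
family in the sense of \cite{MN} generates a copy of this algebra. A
character $\chi=(\chi_j)$ of $\mathbb G^J$ gives a trace-preserving
{\em gauge automorphism} $\alpha_\chi(U_j)=\chi_jU_j$.

\head{1.2.1 Definition.} For every $k$, let
$(\rho_{ij})_{1\le i<j\le ks}$ be independent with $\E\rho_{ij}=z$. Their
laws may depend on $i,j,k$. Put $X_k=(X_{1;k},\ldots,X_{s;k})$, where
\[
X_{r;k}=k^{-1/2}(U_r+U_{r+s}+\cdots+U_{r+(k-1)s}).
\]
For $\mathbb G=\Z$ this is the {\em torus model}, and $c$ denotes the
$z$-circular system. For $\mathbb G=\Z/2$ it is the {\em spin model}. In that
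case $z=q\in(-1,1)$, and $c$ denotes the $q$-Gaussian family
$c_r=l_r+l_r^*$, with its faithful vacuum trace $\varphi$.

\medskip
Theorem 1.5.3 of \cite{MN} for the torus model, and Speicher's central limit
theorem \cite{S} for the spin model, give for every $*$-polynomial $P$:
\begin{equation}\label{weak}
\lim_{k\to\infty}\E\,\tau(P(X_k))=\varphi(P(c)).
\end{equation}

\head{1.3 Strong convergence.} Equation (\ref{weak}) gives no upper bound on
norms, not even boundedness of $\|X_{1;k}\|$. Convergence of the norms of
all polynomials, together with their traces, is called strong convergence.
It was first established for independent Gaussian matrices by Haagerup and
Thorbj{\o}rnsen \cite{HT}. Our main result establishes it for both models.

\head{1.3.1 Theorem.} Consider either the spin model, or the torus model
under the hypothesis
\begin{equation}\label{four}
|\E\rho_{ij}^4|\le\theta<1\qquad\mbox{for all }i,j,k .
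\end{equation}

$1^o$ For every $d_0\ge1$ there are $\gamma=\gamma(d_0)>0$ and
$k_0=k_0(d_0,s,z,\theta)$ with the following property. Let $k\ge k_0$ and
$m\le\exp(k^\gamma)$. Let $P$ be a $*$-polynomial of degree at most $d_0$
with coefficients in $M_m(\mathbb C)$, whose norms add up to at most 1. Then
\[
\mathbb P\bigl(\,\|P(X_k)\|>\|P(c)\|+k^{-\gamma}\,\bigr)\le e^{-(\log k)^2}.
\]

$2^o$ However the models for different $k$ are coupled, almost surely
\[
\tau(P(X_k))\to\varphi(P(c))\quad\mbox{and}\quad\|P(X_k)\|\to\|P(c)\|
\qquad\mbox{for every $*$-polynomial }P .
\]

\head{1.3.2 Remarks.} $1^o$ The closest earlier results concern other models
and real parameters. Caspers and Chen \cite{CC} proved strong convergence to
$q$-Gaussians for $|q|<\sqrt2-1$, using averages of graph-product
semicirculars and tensor-GUE approximations of them. They allow larger
matrix coefficients than we do. Davis \cite{D} constructed Gaussian matrix
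models which converge strongly, along a suitable sequence of dimensions, for
all $|q|<1$ and for mixed $q$-Gaussians. See also \cite{BKNPW} for Kikuchi
matrices. To our knowledge, strong convergence was not known for the models
of \cite{MN} and \cite{S} at any value of the parameter, and no strongly
convergent matrix model was known for non-real $z$.

$2^o$ In the spin model the logarithm of the dimension is proportional to
the number $k$ of summands. The universality results of \cite{BvH,CDBBT}
need a much smaller dimension. The plain moment method fails too. It needs
moments of order $\gg k$, and their expectations are spoiled by the event
that $t\sqrt k$ of the generators in $X_{1;k}$ commute. That event has
probability $e^{-O(t^2k)}$ and forces $\|X_{1;k}\|\ge t$.

We use Lindeberg's replacement method (compare \cite{K,CDBBT}), but apply it
to the trace of spectral projections, at every level down to $e^{-k}$ and
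beyond. The main point is that a new generator moves a small spectral
projection of the old system to an almost orthogonal position. Removing one
variable in order to exploit its independence is the idea of the cavity
method of spin glass theory.

\head{1.4 The role of the fourth moment.} The limit in (\ref{weak}) depends
only on $z$. The norms depend on more.

\head{1.4.1 Proposition.} Suppose that in the torus model $\rho_{ij}^4=1$
for all $i,j,k$. Let $P(c)=1-\frac1{2s}\sum_r|c_r-c_r^*|^2$. Then
$\|P(X_k)\|\ge1$ for every $k$, whereas
$\|P(c)\|\le4(1-|z|)^{-1}s^{-1/2}$. Thus strong convergence fails if
$s>16(1-|z|)^{-2}$.

\head{1.4.2 Remark.} Suppose that all the $\rho_{ij}$ have the law of one
variable $\rho$. Then strong convergence holds if $\rho^4$ is not almost
surely constant, and it fails for large $s$ if $\rho^4=1$. We do not settle
the case when $\rho^4$ is a constant other than 1.

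In Proposition 1.3.5 of \cite{MN}, $\rho=q\pm i\sqrt{1-q^2}$ with equal
probabilities, so $\E\rho^4=8q^4-8q^2+1$. That model converges strongly for
$q\notin\{0,\pm1/\sqrt2\}$. It does not converge strongly in the free case
$q=0$, if $s\ge17$.

\head{1.5 A Khintchine inequality.} The proof of Theorem 1.3.1 starts from a
rough bound, which is uniform in the coefficients and does not require
(\ref{four}).

\head{1.5.1 Theorem.} There is an absolute constant $C_0$ with the following
property. Let $\mathbb G$ be $\Z$ or $\Z/2$, and let
$(\rho_{ij})_{1\le i<j\le n}$ be independent with
$|\E\rho_{ij}|\le\theta<1$. If $n\ge n_0(\theta)$, then with probability at
least $1-e^{-(\log n)^2}$,
\begin{equation}\label{kh}
\Bigl\|\sum_jy_jU_j\Bigr\|\le(\log n)^{C_0}\|y\|_2
\qquad\mbox{for all }y\in\mathbb C^n .
\end{equation}

For $\mathbb G=\Z/2$, the supremum of $\sum_j\psi(U_j)^2$ over all states
$\psi$ is the {\em commutation index} of the anticommutation graph. It is
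known to be at most the Lov\'asz number \cite{HO,XSW}, which has order
$\sqrt n$ for a random graph of fixed edge density \cite{J}. Theorem 1.5.1
gives the bound $(\log n)^{2C_0}$.

\head{1.6 Strong approximation with random matrices.} We use the clock and
shift construction of \cite{MN}, Section 1.7. Fix $N\ge3$, and let $V,W$ be
the $N\times N$ shift and clock matrices, normalized so that
$VW=e^{2\pi i/N}WV$. If $\rho_{lj}=e^{2\pi i\nu_{lj}/N}$ with integers
$\nu_{lj}$, put
\[
\widetilde U_j=W^{\nu_{1j}}\otimes\cdots\otimes W^{\nu_{j-1,j}}\otimes V
\otimes1\otimes\cdots\otimes1\in M_N(\mathbb C)^{\otimes ks}.
\]

\head{1.6.1 Corollary.} Suppose that the $\rho_{ij}$ of the torus model are
$N$-th roots of unity and satisfy (\ref{four}). Then the averages formed
with the $\widetilde U_j$ converge almost surely and strongly to a
$z$-circular system. In particular, for every $|z|<1$ the algebra
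$C^*(c_1,\ldots,c_s)$ is MF: it embeds in a quotient
$\prod_kM_{n_k}/\bigoplus_kM_{n_k}$.

\bigskip
Section 2 proves Theorem 1.5.1. Section 3 proves Theorem 1.3.1, and ends
with the short proofs of 1.1.1, 1.4.1 and 1.6.1. Throughout, $C$ denotes an
absolute constant which may change from line to line.

\sect{2}{Combinatorics of words in the generators}

\medskip
In this section the hypotheses are those of Theorem 1.5.1. Constants in
$O(\cdot)$ may depend on $\theta$.

\head{2.1 Notations.} If $\rho$ has modulus one and $\rho'$ is an independent
copy of it, then
\begin{equation}\label{semi}
l\longmapsto(1-|\E\rho^l|^2)^{1/2}=2^{-1/2}\|1-(\rho/\rho')^l\|_2
\end{equation}
is even and subadditive on $\Z$. Hence there is $\eta=\eta(\theta)\in(0,1)$
such that, among any two consecutive integers $l$, at least one satisfies
$|\E\rho_{ij}^l|\le\eta$.

A {\em word} of length $p$ assigns to each position $t\in\{1,\ldots,p\}$ a
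letter $i_t$ and a sign $e_t=\pm1$. It is {\em closed} if the signs of each
letter add up to zero in $\mathbb G$. For $i<j$ put
\[
A_{ij}=\sum_{t<t',\ i_t=j,\ i_{t'}=i}e_te_{t'} .
\]
Then $\tau(U_{i_1}^{e_1}\cdots U_{i_p}^{e_p})$ equals
$\prod_{i<j}\rho_{ij}^{-A_{ij}}$ for a closed word, and 0 otherwise. Call
$\{i,j\}$ {\em costly} if $|\E\rho_{ij}^{A_{ij}}|\le\eta$. By independence, a
word with $b$ costly pairs has expected trace of modulus at most $\eta^b$.

\head{2.2 Lemma.} Let $p$ be large, $L=\log p$, $M\ge2$ and $p'\le p$. Fix a
set of letters. Consider the words of length $p'$ on this set in which every
letter occurs at least $M$ and fewer than $2M$ times, and which have at most
$2pL/\log(1/\eta)$ costly pairs. Their number is at most
$e^{O(p/L)}(\sqrt p\,L^C)^{p'}$.

\head{Proof.} If $M>\sqrt p$ there are at most $\sqrt p$ letters, and the
claim is clear. Assume $M\le\sqrt p$. We attach a short code to each word
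and show that the code nearly determines the word. The use of a small sample
to constrain everything else is in the spirit of Kleitman and Winston
\cite{KW}.

\step{Step 1. Sampling.} A {\em scale} is a power of 2 in $[L^8,2p]$. A
position is {\em $\ell$-isolated} if its letter has no other occurrence
within distance $4\ell$. A position $t$ is {\em irregular} if, for some scale
$\ell$, it is $\ell$-isolated and one of the intervals $(t-\ell,t)$,
$(t,t+\ell)$ contains fewer than $\ell/L^3$ $\ell$-isolated positions.

Cut the word into pieces of length $\ell$. In each piece, only the first and
the last $\lceil\ell/L^3\rceil$ isolated positions can be irregular at scale
$\ell$. Summing over pieces and scales gives $O(p/L^2)$ irregular positions.

For each scale, form a set $R_\ell$ by including each letter independently
with probability $L^5/\ell$, and put $R=\bigcup_\ell R_\ell$. With positive
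probability all of the following hold.

(a) Every interval $(t,t+\ell)$ containing at least $\ell/L^3$
$\ell$-isolated positions contains one whose letter is in $R_\ell$.

(b) At most $L^6$ letters of $R_\ell$ occur within $2\ell$ of any given
position.

(c) The sum $\sum_\ell|R_\ell|$, the number of positions with letter in $R$,
and the number of costly pairs meeting $R$ are all $O(p/L^2)$.

\noindent
Indeed, the isolated positions in (a) carry distinct letters, so each of the
$O(pL)$ instances of (a) fails with probability at most $e^{-L^2}$.
Chernoff's bound gives the same for (b). For (c), use Markov's inequality and
$\sum_\ell L^5/\ell\le2/L^3$. We fix such sets for each word.

\step{Step 2. The code.} Let $i\notin R$. Two distinct occurrences of $i$ are
{\em $\ell$-linked} if they are within $4\ell$ of each other, or if some
letter of $R_\ell$ occurs within $2\ell$ of each of them. Any two are linked
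at the largest scale.

Order the pairs of occurrences by the least scale at which they are linked,
breaking ties arbitrarily. Let each occurrence choose the first pair
containing it. The chosen pairs form a forest, because the last edge of a
cycle would be chosen by neither of its ends. Colour this forest properly
with two colours, and call the members of the smaller class {\em roots}. At
most half of the occurrences are roots. Every other occurrence is linked to a
root at the least scale at which it is linked to anything.

For an occurrence $t$ of $i$, let $\ell(t)$ be the least scale $\ell$ at
which one of two things happens: $t$ is $\ell$-linked to another occurrence,
or some $j\in R$ with $\{i,j\}$ costly occurs within $2\ell$ of $t$. The code
has two parts.

(I) The sets $R_\ell$, the costly pairs meeting $R$, and all positions which
are irregular or have letter in $R$, with their letters and signs.

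(II) For each $i\notin R$: its roots with their signs, and the multiset of
triples
\[
(\,e_t,\ \ell(t),\ \mbox{the dyadic interval of length $\ell(t)$ containing
$t$}\,),
\]
where $t$ runs over the occurrences of $i$ which are neither roots nor
irregular.

\step{Step 3. Counting codes.} Part (I) has $p^{O(p/L^2)}=e^{O(p/L)}$
possible values. Fix one. Let $b_i$ be the number of $j\in R$ with $\{i,j\}$
costly, so that $\sum_ib_i=O(p/L^2)$.

Given the roots of $i$, define its {\em anchors} to be the roots themselves,
the occurrences of those $b_i$ letters, and the occurrences of every letter
which, for some $\ell$, belongs to $R_\ell$ and occurs within $2\ell$ of a
root. The anchors are determined by (I) and the roots. By (b) there are at
most $L^CM(M+b_i)$ of them. Every non-root $t$ lies within $4\ell(t)$ of an
anchor. So the triples in (II) come from a known set of size at most
$L^CM(M+b_i)$.

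Suppose that $i$ has $\kappa$ occurrences, $r\le\kappa/2$ roots and
$r'\le\kappa-r$ triples. There are at most $(2M)^3\le C^\kappa$ choices for
these three numbers. Using $1/r!\le e^MM^{-r}$, and likewise for $r'$, the
number of choices for the roots and the multiset is at most
\[
\frac{(2p)^r}{r!}\cdot\frac{(L^CM(M+b_i))^{r'}}{r'!}
\le L^{C\kappa}\Bigl(\frac pM\Bigr)^rM^{\kappa-r}
\Bigl(1+\frac{b_i}M\Bigr)^{2M}
\le L^{C\kappa}p^{\kappa/2}e^{2b_i}.
\]
The last inequality uses $M\le p/M$ and $r\le\kappa/2$. Multiplying over $i$,
we find at most $e^{O(p/L)}(\sqrt p\,L^C)^{p'}$ codes.

\step{Step 4. Words with the same code.} Take two such words and a letter
$i\notin R$. The code gives a sign-preserving matching $t\mapsto\tilde t$
between the occurrences of $i$ in the two words. It fixes roots and irregular
positions, and it satisfies $|t-\tilde t|<\ell(t)$ elsewhere. We claim that
all displacements are less than $2L^8$.

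Otherwise, take $t$ with the largest displacement, and a scale $\ell$ with
$\ell\le|t-\tilde t|<2\ell$. Then $t$ is not irregular and $\ell<\ell(t)$. In
particular $t$ is $\ell$-isolated. By (a) there is an $\ell$-isolated
position strictly between $t$ and $\tilde t$ whose letter $j$ is in $R_\ell$.
No other occurrence of $j$ lies between $t$ and $\tilde t$. Nor does $j$
occur between $t'$ and $\tilde t'$ for another occurrence $t'$ of $i$, since
then $t$ and $t'$ would be $\ell$-linked.

The letter $j$ has the same positions and signs in both words. It follows
that the exponents $A$ of the pair $\{i,j\}$ in the two words differ by
exactly 1. So $\{i,j\}$ is costly in one word, and by (I) in both. This gives
$\ell(t)\le\ell$, a contradiction.

Hence at most $(4L^8)^{p'}$ words share a code. {\bf QED}

\head{2.3 Proof} {\em of Theorem 1.5.1.} Let $T$ be a set of $t\ge1$ letters.
Put $Z=\sum_{j\in T}U_j$, $p=4t\lceil(\log n)^2\rceil$ and $L=\log p$. Expand
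$\E\tau((Z^*Z)^{p/2})$ over closed words. There are at most $(2p)^p$ words, so
those with more than $2pL/\log(1/\eta)$ costly pairs contribute at most 1 in
modulus.

In each remaining word, sort the letters which occur into $O(L)$ classes,
according to the interval $[M,2M)$, $M=2,4,8,\ldots$, containing their
multiplicity. The classes of all letters and positions can be specified in
$L^{Cp}$ ways. Passing to the subword of one class does not change the
$A_{ij}$ within that class. So Lemma 2.2, applied to each class, gives
\[
\E\tau((Z^*Z)^{p/2})\le(\sqrt p\,L^C)^p .
\]

The element $(Z^*Z)^{p/4}$ involves at most $p^t$ monomials. By the triangle
and Cauchy--Schwarz inequalities, $\|Z\|^p\le p^t\tau((Z^*Z)^{p/2})$. Hence
$\|Z\|\le e\sqrt p\,L^C$ outside an event of probability $p^te^{-p}$. Summing
over $T$, with probability at least $1-e^{-(\log n)^2}$ we have
$\|\sum_{j\in T}U_j\|\le|T|^{1/2}(\log n)^C$ for all $T$.

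Sign changes of the $U_j$ are automorphisms. By convexity,
\[
\Bigl\|\sum_{j\in T}y_jU_j\Bigr\|
\le2\max_{j\in T}|y_j|\ \Bigl\|\sum_{j\in T}U_j\Bigr\| .
\]
Now rank the $|y_j|$ in decreasing order, and let $T$ consist of the letters
with rank in $[2^a,2^{a+1})$. On this set $|y_j|\le2^{-a/2}\|y\|_2$. Summing
over $a$ gives (\ref{kh}). {\bf QED}

\sect{3}{Spectral estimates leading to strong convergence}

\head{3.1 Notations.} Fix the data of Theorem 1.3.1.$1^o$. By (\ref{semi}) we
may enlarge $\theta<1$ so that $|\E\rho_{ij}^l|\le\theta$ for $l=1,2,4$ in
the torus model. In the spin model take $\theta\in(|q|,1)$. Put
\[
H=1+P^*P,\qquad d=2d_0,\qquad\lambda=\|H(c)\| .
\]
We also write $\tau$ for ${\rm tr}_m\otimes\tau$, and $\|\cdot\|_p$ for its
$L^p$-norms. Constants in $O(\cdot)$, and the meaning of ``$k$ large'', depend
only on $d,s,z,\theta$. Thus $1\le\lambda=O(1)$. We assume $k$ large and set
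\[
u=k^\beta,\qquad\ee=u^{-21},\qquad\delta=k^{-21/20},\qquad\gamma=\beta/3 .
\]
Here $\beta=\beta(d)>0$ is so small that $u^{73}\le k^{1/(3d+7)}$, and that
$u^C\le k^{1/100}$ for the finitely many absolute exponents $C$ which occur
below. Note that $m\le e^u$, and that every fixed power of $\log k$ is $o(u)$.

We work in the von Neumann algebra of $\tau$. It acts on a Hilbert space
which does not depend on the factors $\rho_{ij}$, and all our constructions
are measurable in them. The {\em rank} of an element is the trace of its
support projection. For $A=A^*$ we write
\[
\{A>t\}=1_{(t,\infty)}(A),\qquad N(A;t)=\tau(\{A>t\}).
\]
The first lemma collects standard facts: the min-max principle, the
Davis--Kahan bound, and the Schur complement formula.

\head{3.2 Lemma.} Let $A,A',V$ be selfadjoint.

$1^o$ Let $Q=\{A>t\}$. If $Q(A-A')Q$ is the sum of an element of norm at most
$\sigma$ and one of rank at most $\kappa$, then
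$N(A;t)\le N(A';t-\sigma)+\kappa$.

$2^o$ $\|(1-\{A>t-h\})\{A'>t\}\|\le\|A-A'\|/h$ for $h>0$.

$3^o$ Let $\|V\|\le v\le\ee/4$, $\Pi=\{A>E-\ee\}$, $G=(1-\Pi)(E-A)^{-1}$ and
$\widehat A=A+\Pi(V+VGV)\Pi$. Then for $0\le t\le v$ and $\sigma=4v^3/\ee^2$,
\[
N(\widehat A;E+t+\sigma)\le N(A+V;E+t)\le N(\widehat A;E+t-\sigma).
\]

\head{Proof.} $N(A;t)$ is the largest trace of a projection on whose range
$\langle A\xi,\xi\rangle>t\|\xi\|^2$ for all $\xi\ne0$. To get $1^o$,
intersect $Q$ with the kernel of the element of small rank.

For $2^o$, call the two projections $Q$ and $Q'$. Then
$QQ'=\int_0^\infty e^{xA}Q(A'-A)Q'e^{-xA'}dx$, and the integrand has norm at
most $e^{-xh}\|A-A'\|$.

For $3^o$, the compression of $E+t-A-V$ to $1-\Pi$ is at least $\ee/2$. Its
inverse $G'$ in that corner satisfies $\|G'-G\|\le4v/\ee^2$. The description
of $N$ above shows that $N(\,\cdot\,;0)$ is invariant under invertible
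congruences. Block elimination therefore gives
\[
N(A+V;E+t)=N(A+\Pi(V+VG'V)\Pi;E+t).
\]
Replacing $G'$ by $G$ changes the operator by at most $\sigma$. {\bf QED}

\head{3.3 The interpolating families.} Put $B=k^{6d+14}$. We enlarge the set
of letters to the triples $(a,b,r)$ with $1\le a\le k$, $0\le b\le B$ and
$1\le r\le s$, ordered lexicographically. We call $a$ the {\em block} and $r$
the {\em colour}. The letter $(a,0,r)$ is the original letter $r+(a-1)s$.

All commutation factors are independent. For $a<a'$, the factor between
$(a,b,r)$ and $(a',b',r')$ has the law of the one between $(a,0,r)$ and
$(a',0,r')$. The additional factors inside a block have the law of
$\rho_{12}$. For $0\le a\le k$ define
\[
X^{(a)}_r=k^{-1/2}\Bigl(\ \sum_{a'\le a}U_{(a',0,r)}
+\sum_{a'>a}B^{-1/2}\sum_{b=1}^BU_{(a',b,r)}\Bigr),\qquad H_a=H(X^{(a)}).
\]
Then $X^{(k)}=X_k$, while $X^{(0)}$ is a model as in Definition 1.2.1 with
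$kB$ in place of $k$.

Let $n=ks(B+1)$ and $\Lambda=(\log n)^{C_0}$. A set $J$ of letters is
{\em tame} if $\|\sum_{j\in J}y_jU_j\|\le\Lambda\|y\|_2$ for all $y$. This
event depends only on the factors within $J$. A {\em weighted family} on $J$
is a tuple $X_r=\sum w_jU_j$, the sum being over the $j\in J$ of colour $r$,
with deterministic weights $0\le w_j\le k^{-1/2}$ whose squares add up to at
most 1 in each colour.

\head{3.4 Lemma.} For $0\le a\le k$ and positive integers
$p\le k^{1/(3d+7)}$, we have $\E\tau(H_a^p)\le2\lambda^p$.

\head{Proof.} We replace the blocks, one at a time, by blocks with $B'$
letters of each colour, constructed as in 3.3. Both before and after a
replacement the family has the form $X^\circ+k^{-1/2}Y$. Here $X^\circ$ comes
from the other blocks, and $Y_r=\sum y_jU_j$ with $\sum y_j^2=1$. Put
\[
F(t)=\E\tau(H(X^\circ+tY)^p)\ge1,\qquad0\le t\le1 .
\]
A word with exactly one factor from the block has trace zero. So does a word
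with exactly two, unless both have the same letter. In the remaining case its
expected trace depends on this letter only through its colour. Hence $F(0)$,
$F'(0)$ and $F''(0)$ are unchanged by the replacement.

The positions of a closed word can be paired so that paired positions have
the same letter. So for even $l$, the $L^l(\E\tau)$-norms of $X^\circ_r$ and
$Y_r$ are at most $\sqrt l$. By H\"older's inequality, the first three
$t$-derivatives of $H(X^\circ+tY)$ have $L^p(\E\tau)$-norm $O(p^{d/2})$, and
\[
|F^{(l)}(t)|\le O(p^{1+d/2})^lF(t),\qquad l=1,2,3 .
\]
The case $l=1$ gives $F(t)=(1+o(1))F(0)$ for $t\le k^{-1/2}$. By Taylor's
formula, a replacement then multiplies $F(k^{-1/2})$ by
$1+O(p^{3+3d/2}k^{-3/2})=1+o(1/k)$, uniformly in $B'$. After $k$
replacements, let $B'\to\infty$. By (\ref{weak}) the moment tends to
$({\rm tr}_m\otimes\varphi)(H(c)^p)\le\lambda^p$. {\bf QED}

\bigskip
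The next lemma is the almost orthogonality announced in Remark 1.3.2. It is
the only place where (\ref{four}) is used.

\head{3.5 Lemma.} Let $X$ be a weighted family on $J$, let $i\notin J$, and
let $J'\supset J\cup\{i\}$. Let $u^{70}\le S\le ku$ and
$1+1/u\le E\le\lambda+1$. Put $K=H(X)$ and $\Pi=\{K>E-2\ee\}$. Let
${\cal W}_i$ be the set of elements (matrix unit)$\,\otimes\,U^x$, where $x$
is supported in $J'$, $\sum_j|x_j|\le u^{45}$ and $|x_i|\in\{1,2\}$.

Outside an event of probability $e^{-u}$, the following implication holds. If
\begin{equation}\label{hyp}
J\mbox{ is tame}\quad\mbox{and}\quad N(K;E-1/u)\le e^{-S/8},
\end{equation}
then there is a projection $f_i$, depending only on the factors within $J'$,
such that
\begin{equation}\label{over}
\tau(f_i)\le\tau(\Pi)e^{-S/u^{19}},\qquad\|\Pi Y\Pi(1-f_i)\|\le e^{-u}
\end{equation}
for every linear combination $Y$ of ${\cal W}_i$ with coefficients of modulus
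at most $k$.

\head{Proof.} Condition on all factors not involving $i$, and assume
(\ref{hyp}).

\step{Step 1. Fourier coefficients of a power of $K$.} Let
$\ell=\lfloor S/u^{17}\rfloor$. Since $\|K\|=O(\Lambda^d)$,
\[
\tau(K^\ell)\le(E-1/u)^\ell+\|K\|^\ell e^{-S/8}\le2(E-1/u)^\ell .
\]
Thus $\|K\|_\ell\le E-\frac3{4u}$. Put $\varrho=u^{-2}\ell^{-1/2}$ and
$t_j=w_j/\varrho$. As $\ell\le k/u^{16}$, we have
\begin{equation}\label{tj}
t_j\le u^{-6},\qquad\sum_jt_j^3\le u^{-6}\cdot su^4\ell=s\ell/u^2 .
\end{equation}
Write $K^\ell=\sum_ya_y\otimes U^y$. We claim that
\begin{equation}\label{coef}
\|a_y\|\le m\Bigl(E-\frac1{2u}\Bigr)^\ell\prod_jt_j^{|y_j|}.
\end{equation}
We may assume that the support of $y$ has at most $d\ell$ letters. For $j$ in
this support, replace $w_j$ by a complex variable $\zeta_j$, both in $X_r$ and
in $X_r^*=\sum w_jU_j^*$. This gives polynomials $K(\zeta)$ and $a_y(\zeta)$,
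and $a_y(\zeta)$ is divisible by $\prod\zeta_j^{|y_j|}$.

If all $|\zeta_j|=\varrho$, then the weights have changed by at most
$2\varrho\sqrt{d\ell}=O(u^{-2})$ in $\ell^2$-norm. Tameness gives
$\|K(\zeta)-K\|=O(\Lambda^du^{-2})\le\frac1{4u}$. By H\"older's inequality,
\[
\|a_y(\zeta)\|\le m\|K(\zeta)^\ell\|_1\le m\|K(\zeta)\|_\ell^\ell
\le m\Bigl(E-\frac1{2u}\Bigr)^\ell .
\]
The maximum principle for $a_y(\zeta)/\prod\zeta_j^{|y_j|}$ on the polydisc
now gives (\ref{coef}).

\step{Step 2. Averaging over the factors involving $i$.} Fix an allowed value
of $x_i$. On the algebra of $J$, the map $A\mapsto U_i^{-x_i}AU_i^{x_i}$ is a
gauge automorphism $\alpha_\chi$ with independent coordinates
$\chi_j=\rho_{ij}^{\pm x_i}$. Let $T=\E\alpha_\chi$, acting on $L^2(\tau)$.
Choose a positive integer $\nu=O(\log k)$ with $\theta^{2\nu}\le1/n$.

The map $\widetilde T=(T^*T)^\nu$ is again an average of automorphisms, so it
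preserves positivity. It multiplies $U^y$ by
$\prod_j|\E\chi_j^{y_j}|^{2\nu}$. If $|y_j|\in\{1,2\}$, then the $j$-th factor
is at most $1/n$, because $|x_iy_j|\in\{1,2,4\}$. (In the spin model only
$x_iy_j=1$ occurs.) Since $\Pi\le(E-2\ee)^{-\ell}K^\ell$, the bounds
(\ref{tj}) and (\ref{coef}) give
\[
\|\widetilde T\Pi\|\le m\Bigl(\frac{E-1/(2u)}{E-2\ee}\Bigr)^\ell
\prod_j\Bigl(1+\frac4n+4t_j^3\Bigr)
\le\exp\Bigl(-\frac{\ell}{4(\lambda+1)u}\Bigr).
\]
Put $\sigma=S/u^{19}\ge u^{51}$. Jensen's inequality, for the spectral measure
of $T^*T$ at the vector $\Pi$, yields
\[
\|T\Pi\|_2^2\le\tau(\Pi)^{1-1/\nu}\,\tau(\Pi\,\widetilde T\Pi)^{1/\nu}
\le\tau(\Pi)\|\widetilde T\Pi\|^{1/\nu}\le\tau(\Pi)e^{-8\sigma}.
\]

\step{Step 3. The projection $f_i$.} Up to a phase, each $W\in{\cal W}_i$
equals $U_i^{x_i}W'$, where $W'$ is a contraction not involving $i$. Therefore
\[
\E\|\Pi W\Pi\|_2^2=\tau\bigl(T(\Pi)\,W'\Pi W'^*\bigr)
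\le\|T\Pi\|_2\,\tau(\Pi)^{1/2}\le\tau(\Pi)e^{-4\sigma}.
\]
Moreover $|{\cal W}_i|\le m^2(2n+1)^{u^{45}}\le e^{u^{46}}$. Let
$\Theta=\sum_W|\Pi W\Pi|^2$. With probability at least $1-e^{-u}$ we have
$\tau(\Theta)\le\tau(\Pi)e^{-3\sigma}$. In that case
$f_i=\{\Theta>e^{-2\sigma}\}$ has trace at most $\tau(\Pi)e^{-\sigma}$, and
$\|\Pi W\Pi(1-f_i)\|\le e^{-\sigma}$ for every $W$. Summing over $W$ gives
(\ref{over}). {\bf QED}

\bigskip
We shall carry a doubly exponential tail bound from $H_0$ to $H_k$. Put
$S(E)=e^{u(E-\lambda)}$, and let $\cal E$ be the set of
$E\in\lambda+\delta\Z$ with $e\le S(E)\le ku$. Consider the property
\[
({\rm T}_a)\qquad\qquad N(H_a;E+a\delta)\le(a+1)e^{-S(E)}
\quad\mbox{for all }E\in{\cal E}.
\]

\head{3.6 Proposition.} Let $1\le a\le k$, and let $E\in{\cal E}$ satisfy
$S:=S(E)\ge u^{70}$. Put $E'=E+(a-1)\delta$. Outside an event of probability
$2ne^{-u}$, the following holds: if the set of all letters is tame and
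$({\rm T}_{a-1})$ is true, then
\begin{equation}\label{goal}
N(H_a;E'+\delta)\le N(H_{a-1};E')+e^{-S}.
\end{equation}

\head{Proof.} Call the letters of block $a$ {\em new}, and the other letters
occurring in $X^{(a)}$ {\em old}. Both $X^{(a-1)}$ and $X^{(a)}$ have the form
$X^\circ+k^{-1/2}Y$. The weighted family $X^\circ$ on the old letters is the
same for both. The sum $Y_r=\sum y_jU_j$ runs over new letters of colour $r$,
with $\sum y_j^2=1$. Steps 2 and 3 apply to both choices of $Y$.

Let $K=H(X^\circ)$. For an old letter $i$, let $K^{(i)}$ be obtained from $K$
by setting the weight $w_i$ to zero. We use three nested projections:
\[
\Pi_1=\{K>E'-k^{-2/5}\},\qquad\Pi_2=\{K>E'-\ee\},\qquad
\Pi_3=\{K>E'-2\ee\}.
\]
Write $A\approx A'$ if $A-A'$ is the sum of an element of norm
$O(k^{-11/10})$ and an element of rank $O(ne^{-S-u})$.

\step{Step 1. Consequences of $({\rm T}_{a-1})$.} Let $A$ be $K$ or one of the
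$K^{(i)}$. By tameness, $\|A-H_{a-1}\|\le uk^{-1/2}$. For
$k^{-2/5}\le h\le1/u$, apply $({\rm T}_{a-1})$ at a point of $\cal E$ between
$E-2h$ and $E-h-uk^{-1/2}$. This gives
\begin{equation}\label{win}
N(A;E'-h)\le k\exp(-Se^{-2uh})\le k\exp(-S+2uhS).
\end{equation}
With $h=1/u$, the first inequality verifies (\ref{hyp}) at the level $E'$.

For each new letter $i$ we apply Lemma 3.5 to $K$, with $J'$ the set of all
letters. For each old letter $i$ we apply it to $K^{(i)}$, with $J'$ the set
of old letters. We discard the exceptional events, whose total probability is
at most $ne^{-u}$. Taking $h=2\ee$ and $h=k^{-2/5}$ in (\ref{win}), we obtain
\begin{equation}\label{small}
\tau(f_i)\le ke^{-S+4S/u^{20}-S/u^{19}}\le e^{-S-u},\qquad
\tau(\Pi_1)\le ke^{-S+2u^2k^{3/5}}.
\end{equation}

\step{Step 2. The second order term.} Let $V=H(X^\circ+k^{-1/2}Y)-K$ and
$G=(1-\Pi_2)(E'-K)^{-1}$. Let $V_l$ be the part of $V$ of degree $l$ in
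$Y,Y^*$. Then $\|V_l\|=O(\Lambda^dk^{-l/2})$, so $\|V\|\le uk^{-1/2}$ and
\[
V+VGV\approx V_1+V_2+V_1GV_1 .
\]
By (\ref{over}) and (\ref{small}), we have $\Pi_3A\Pi_3\approx0$ whenever $A$
is a combination of elements of the sets ${\cal W}_i$, $i$ new, with
coefficients of modulus at most $k$. The coefficients of an element are
bounded by its norm. In particular $\Pi_3V_1\Pi_3\approx0$.

We next replace $G$ by a polynomial in $K$. Fix $1\le\Gamma=O(\Lambda^d)$ such
that $\|E'-H(X')\|\le\Gamma$ for every tuple $X'$ of operators of norm at most
$\Lambda$. With $D=\lceil u^{44}\rceil$, put
\begin{equation}\label{g}
g(x)=\frac{E'-x}{\Gamma^2}\sum_{l=0}^{D-1}
\Bigl(1-\frac{(E'-x)^2}{\Gamma^2}\Bigr)^l .
\end{equation}
Then $\|G-g(K)\|\le u^C$. Summing the geometric series gives
\[
\|(G-g(K))(1-\Pi_3)\|\le\ee^{-1}e^{-4D\ee^2/\Gamma^2}\le e^{-u}.
\]
Together with $\Pi_3V_1\Pi_2\approx0$, this shows that
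$\Pi_2V_1(G-g(K))V_1\Pi_2\approx0$.

The element $Z=V_2+V_1g(K)V_1$ has norm at most $u^C/k$ and degree at most
$u^{45}$. It is quadratic in the new generators. So each of its monomials
either belongs to some ${\cal W}_i$ with $i$ new, or lies in the algebra of the
old letters. The latter kind arises when a new generator meets its own
inverse. Let $R$ be the part of $Z$ of the latter kind. We have proved
\begin{equation}\label{second}
\Pi_2(V+VGV)\Pi_2\approx\Pi_2R\Pi_2,\qquad
R=\frac1k\sum_{j\ {\rm new}}y_j^2R_{r(j)}(\chi^j).
\end{equation}
Here $r(j)$ is the colour of $j$, and $\alpha_{\chi^j}$ is conjugation by
$U_j$ on the old algebra. The element $R_r(\chi)$ is selfadjoint and has norm
at most $u^C$. It is a sum of $O(1)$ terms
\begin{equation}\label{terms}
A\,\alpha_\chi^{\pm1}(A')\,A'' ,
\end{equation}
where $A,A''$ are $*$-monomials in $X^\circ$ with matrix coefficients, and
$A'$ is either such a monomial or $g(K)$ placed between two of them. The
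function $R_r$ is the same for both choices of $Y$.

\step{Step 3. Concentration inside $\Pi_1$.} Condition on the factors between
old letters. They determine $K$, $\Pi_1$, the functions $R_r$, and the $f_i$
for old $i$. In this step we use only the tameness of the old letters and the
bounds already obtained for these objects.

The vector $\chi^j$ has independent coordinates, and its law depends only on
$r(j)$. Hence the conditional mean $\overline R$ of $R$ is the same for both
choices of $Y$. We claim that, outside an event of probability $ne^{-u}$,
\begin{equation}\label{conc}
\Pi_1R\Pi_1\approx\Pi_1\overline R\Pi_1 .
\end{equation}

Let $Q=\Pi_1\wedge\bigwedge_{i\ {\rm old}}(1-f_i)$, so that
$\tau(\Pi_1-Q)\le ne^{-S-u}$. Suppose that $\chi$ and $\chi'$ differ only at
the old letter $i$. Regard $R_r(\chi)-R_r(\chi')$ as a function $\Delta(t)$ of
the weight $t\in[0,w_i]$ of that letter. Then $\Delta(0)=0$. The product rule,
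applied to (\ref{g}) and (\ref{terms}), gives
$\|\Delta'(t)\|,\|\Delta''(t)\|\le u^C$. (The factor raised to the power $l$
in (\ref{g}) remains a contraction.) Thus
\[
\|\Delta(w_i)-w_i\Delta'(0)\|\le u^Cw_i^2 .
\]
Every term of $\Delta'(0)$ contains $U_i^{\pm1}$ exactly once. So
(\ref{over}) applies to it, with the projection
$\Pi^{(i)}=\{K^{(i)}>E'-2\ee\}$, and gives
$\|\Pi^{(i)}\Delta'(0)\Pi^{(i)}Q\|\le e^{-u}$. Lemma 3.2.$2^o$ gives
$\|(1-\Pi^{(i)})Q\|\le u^Ck^{-1/2}$. Since $w_i\le k^{-1/2}$, we conclude that
\begin{equation}\label{diff}
\|Q(R_r(\chi)-R_r(\chi'))Q\|\le b_i:=u^Ck^{-1/2}w_i,\qquad
\sum_ib_i^2\le u^C/k .
\end{equation}

We now use the Laplace transform argument of Ahlswede and Winter \cite{AW}.
Fix a new letter $j$ of colour $r$, and let
$M=Q(R_r(\chi^j)-\E R_r(\chi^j))Q$. Revealing the coordinates of $\chi^j$ one
at a time writes $M$ as a sum of selfadjoint martingale differences $M_i$,
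with $\|M_i\|\le b_i$. In the corner with unit $Q$, the conditional mean of
$e^{tM_i}$ is at most $e^{t^2b_i^2/2}Q$. The Golden--Thompson inequality
$\tau(e^{A+A'})\le\tau(e^Ae^{A'})$ holds for selfadjoint elements of a finite
von Neumann algebra \cite{R}. Applying it repeatedly gives
\[
\E\tau(Qe^{tM})\le\tau(Q)\exp\Bigl(\frac{t^2}2\sum_ib_i^2\Bigr),
\qquad t\in\mathbb R .
\]
Optimizing in $t$, and using (\ref{small}) and (\ref{diff}),
\[
\E N(|M|;k^{-1/10})\le2\tau(\Pi_1)\exp(-k^{4/5}/u^C)\le e^{-S-2u}.
\]
So, outside an event of probability $e^{-u}$, $M$ is the sum of an element of
norm at most $k^{-1/10}$ and one of rank at most $e^{-S-u}$. Summing over $j$
with the weights $y_j^2/k$ gives $Q(R-\overline R)Q\approx0$. As $\Pi_1-Q$ has
rank at most $ne^{-S-u}$, (\ref{conc}) follows.

\step{Step 4. The comparison.} Let $D^+$ and $D^-$ be the elements
$\Pi_2R\Pi_2$ which belong to $H_a$ and $H_{a-1}$ respectively. They have norm
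at most $u^C/k$, and $\Pi_1(D^+-D^-)\Pi_1\approx0$ by (\ref{conc}). Let
$Q^+=\{K+D^+>E'+2\delta/3\}$. By Lemma 3.2.$2^o$,
$\|(1-\Pi_1)Q^+\|\le u^Ck^{-3/5}$. Therefore
\begin{equation}\label{last}
Q^+(D^+-D^-)Q^+\approx0 .
\end{equation}

Apply Lemma 3.2.$3^o$ to $K$ at the level $E'$, with $v=uk^{-1/2}$. Its error
$4v^3/\ee^2$ is $o(\delta)$. The errors in $\approx$ have norm $o(\delta)$ and
rank $o(e^{-S})$. Using Lemma 3.2.$1^o$ with (\ref{second}), then with
(\ref{last}), then with (\ref{second}) again, we get
\begin{align*}
N(H_a;E'+\delta)&\le N(K+D^+;E'+2\delta/3)+\tfrac13e^{-S}\\
&\le N(K+D^-;E'+\delta/3)+\tfrac23e^{-S}\\
&\le N(H_{a-1};E')+e^{-S}.
\end{align*}
This is (\ref{goal}). {\bf QED}

\head{3.7 Proof} {\em of part $1^o$ in Theorem 1.3.1.} Lemma 3.4 with
$p=\lceil u^{72}\rceil$ gives
$\E N(H_a;\lambda+1/u)\le2(1+1/(\lambda u))^{-p}$. For $a=0$ the same bound
holds with $p=k^2$, because Lemma 3.4 applies to the model $X^{(0)}$ with
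$kB$ in place of $k$. So, outside an event of probability $(k+1)e^{-u}$,
\[
N(H_0;\lambda+1/u)\le e^{-ku},\qquad
N(H_a;\lambda+1/u)\le e^{-u^{70}}\quad(1\le a\le k).
\]
The first bound implies $({\rm T}_0)$. The second implies the inequality in
$({\rm T}_a)$ at every $E\in{\cal E}$ with $S(E)\le u^{70}$.

Discard also the event that the set of all letters is not tame, and the
exceptional events of Proposition 3.6 for all $a$ and $E$. By Theorem 1.5.1,
and since $|{\cal E}|\le k^2$, the total probability discarded is at most
\[
(k+1)e^{-u}+e^{-(\log n)^2}+2nk^3e^{-u}\le e^{-(\log k)^2}.
\]
On the remaining event, (\ref{goal}) shows that $({\rm T}_{a-1})$ implies
$({\rm T}_a)$. Hence $({\rm T}_k)$ holds. At the largest point of $\cal E$ it
gives
\[
N(H_k;E_*)\le(k+1)e^{-ku/2},\qquad
E_*=\lambda+\frac{\log(ku)}u+k^{-1/20}.
\]

It remains to pass from this trace bound to the norm. Let $\ell=k^2$. The
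element $H_k^\ell$ involves only the $ks$ original letters, and so at most
$(2d\ell+1)^{ks}$ monomials $U^x$. Put
$\Xi=m(2d\ell+1)^{ks}=e^{O(k\log k)}$. By Cauchy--Schwarz,
\[
\|H_k\|^{2\ell}\le\Xi\,\tau(H_k^{2\ell})
\le\Xi E_*^{2\ell}+\Xi(k+1)e^{-ku/2}\|H_k\|^{2\ell}.
\]
The last coefficient is at most $1/2$. Thus
$\|H_k\|\le(2\Xi)^{1/(2\ell)}E_*\le\lambda+u^{-2/3}$. This says that
$\|P(X_k)\|^2\le\|P(c)\|^2+k^{-2\gamma}$. {\bf QED}

\head{3.8 Proof} {\em of part $2^o$ in Theorem 1.3.1.} Fix a $*$-monomial of
degree $p$ in $X_k$. There are $O(k^{p/2-2})$ closed words of length $p$
containing two given letters. So changing one $\rho_{ij}$ changes the trace of
the monomial by $O(k^{-2})$. By the Efron--Stein inequality its variance is
$O(k^{-2})$. Equation (\ref{weak}), Chebyshev's inequality and the
Borel--Cantelli lemma give almost sure convergence of all traces.

Since $\varphi$ is faithful, it follows that
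\[
\liminf_k\|P(X_k)\|\ge\sup_p\varphi(|P(c)|^{2p})^{1/(2p)}=\|P(c)\| .
\]
Part $1^o$ and the Borel--Cantelli lemma give
$\limsup_k\|P(X_k)\|\le\|P(c)\|$ almost surely, for all $P$ with coefficients
in $\mathbb Q[i]$. In particular the $\|X_{r;k}\|$ are bounded, so the
inequality extends to every $P$ by continuity. {\bf QED}

\head{3.9 Proof} {\em of Proposition 1.1.1.} This proof uses only
(\ref{mom})--(\ref{weak}). By (\ref{weak}), $\varphi$ is positive and tracial.
Put $b=2(1-|z|)^{-1/2}$ and $h=c_r^*c_r$. Each term of (\ref{mom}) is bounded
in modulus by the corresponding term for the parameter $|z|$. So (\ref{fock})
gives $\varphi(h^p)\le b^{2p}$.

Let $\varphi(Q^*Q)=1$, and let $p$ be a power of 2. Repeated use of
Cauchy--Schwarz, and then traciality, give
\[
\varphi(Q^*hQ)^p\le\varphi(Q^*h^pQ)
\le\varphi(h^{2p})^{1/2}\varphi((QQ^*)^2)^{1/2}.
\]
Letting $p\to\infty$ we get $\varphi(Q^*hQ)\le b^2$, which is the norm bound.
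A tracial state is faithful on the image of its GNS representation. {\bf QED}

\head{3.10 Proof} {\em of Proposition 1.4.1.} The unitaries $U_j^2$ commute,
and their joint distribution under $\tau$ is Haar measure. So they generate
$C(\mathbb T^{ks})$, and evaluation at $(1,\ldots,1)$ extends to a state of
the whole algebra. Its GNS vector is fixed by every $U_j^2$, hence killed by
every $U_j-U_j^*$. Thus $P(X_k)$ fixes this vector, and $\|P(X_k)\|\ge1$.

Put $b_r=(c_r-c_r^*)/(i\sqrt2)$, so that $-sP(c)=\sum_r(b_r^2-1)$. By
(\ref{mom}), a joint moment of the $b_r$ is a sum over the pairings $\pi$ which
respect the indices. The weight of $\pi$ is the average of
$z^{cr_+}\overline z^{\,cr_-}$ over the directions and orderings of its chords.
It has modulus at most $|z|^{cr(\pi)}$, and it is unchanged when a chord
joining two neighbours is deleted.

In the $p$-th moment of $\sum_r(b_r^2-1)$, the subtractions therefore remove
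exactly the pairings which contain some pair $\{2l-1,2l\}$. So this moment is
bounded in modulus by the same moment for $q$-Gaussians with $q=|z|$. For
those, (\ref{fock}) gives
\[
\Bigl\|\sum_r((l_r+l_r^*)^2-1)\Bigr\|
=\Bigl\|\sum_r(l_r^2+l_r^{*2}+(1+q)l_rl_r^*)\Bigr\|
\le\frac{2\sqrt s+2}{1-q}\le\frac{4\sqrt s}{1-q}.
\]
Faithfulness of $\varphi$ completes the proof. {\bf QED}

\head{3.11 Proof} {\em of Corollary 1.6.1.} The $\widetilde U_j$ satisfy the
relations of the torus, so they define a representation of it. The upper
bounds on norms are thus inherited from Theorem 1.3.1.

The normalized trace of $\widetilde U^x$ vanishes unless every $x_j$ is
divisible by $N$. To see this, look at the tensor factor of the last $j$ for
which $x_j$ is not. So this trace differs from $\tau$ only on words in which
every letter occurs at least twice and some letter at least three times. These
contribute $O(k^{-1/2})$ to a moment. The traces therefore converge, and the
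lower bounds on norms follow as in 3.8.

Finally, any $|z|<1$ lies in the interior of the convex hull of the $N$-th
roots of unity for some $N\ge5$. It is then the mean of a law which charges
all these roots, and such a law satisfies (\ref{four}). Any strongly
convergent outcome gives the required embedding. {\bf QED}

\begin{thebibliography}{99}

\bibitem{AW} R. Ahlswede, A. Winter, Strong converse for identification via
quantum channels, IEEE Trans. Inform. Theory 48 (2002).

\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti,
R. Wang, Convergence of Kikuchi matrices to $\Gamma$-independent and
$q$-Gaussian limits, arXiv:2610.02008.

\bibitem{BS} M. Bo\.zejko, R. Speicher, An example of a generalized Brownian
motion, Comm. Math. Phys. 137 (1991).

\bibitem{BvH} T. Brailovskaya, R. van Handel, Universality and sharp matrix
concentration inequalities, Geom. Funct. Anal. 34 (2024).

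\bibitem{CC} M. Caspers, E. Chen, Strongly convergent matrix models for
$q$-Gaussian algebras, arXiv:2607.15100.

\bibitem{CDBBT} C.-F. Chen, A. Dalzell, M. Berta, F. Brand\~ao, J. Tropp,
Sparse random Hamiltonians are quantumly easy, Phys. Rev. X 14 (2024).

\bibitem{D} E. Davis, Finite-order independence: stability, lifting, and
strong convergence, arXiv:2611.41877.

\bibitem{HT} U. Haagerup, S. Thorbj{\o}rnsen, A new application of random
matrices: ${\rm Ext}(C^*_{red}(F_2))$ is not a group, Ann. of Math. 162 (2005).

\bibitem{HO} M. Hastings, R. O'Donnell, Optimizing strongly interacting
fermionic Hamiltonians, Proceedings of STOC 2022.

\bibitem{J} F. Juh\'asz, The asymptotic behaviour of Lov\'asz' $\vartheta$
function for random graphs, Combinatorica 2 (1982).

\bibitem{K} V. Kargin, A proof of a non-commutative central limit theorem by
the Lindeberg method, Electron. Comm. Probab. 12 (2007).

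\bibitem{KW} D. Kleitman, K. Winston, On the number of graphs without
4-cycles, Discrete Math. 41 (1982).

\bibitem{MN} J. A. Mingo, A. Nica, Random unitaries in non-commutative tori,
and an asymptotic model for $q$-circular systems, Indiana Univ. Math. J. 50
(2001); arXiv:math/0001098.

\bibitem{R} M. B. Ruskai, Inequalities for traces on von Neumann algebras,
Comm. Math. Phys. 26 (1972).

\bibitem{S} R. Speicher, A non-commutative central limit theorem, Math. Z. 209
(1992).

\bibitem{XSW} Z.-P. Xu, R. Schwonnek, A. Winter, Bounding the joint numerical
range of Pauli strings by graph parameters, PRX Quantum 5 (2024).

\end{thebibliography}

\end{document}
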